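\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{slashed}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{font=\upshape,label=(\roman*),itemsep=0.1cm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\dirac}{\slashed{\mathrm{D}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diff}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Coupled Dirac-Yang-Mills pairs from parallel tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

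\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lindstr\"om and Sobak that families of metrics on $\R\times\Sph^2$ and $\Sph^1\times\Sph^2$ carry coupled spherically symmetric Dirac-Yang-Mills pairs with structure group $\SU(2)$. We add a parallel tensor to the Levi-Civita connection of the cylinder and rescale a parallel twisted spinor. The field equations then reduce to one quadratic equation for a complex number. This also shows that $\Sph^1(r_1)\times\Sph^2(r_2)$ carries a coupled pair for all radii. We reprove the lifting to higher dimensions with a single map of Clifford modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a principal $\SU(2)$-bundle over a Riemannian spin manifold $(M,g)$, and let $E=P\times_\chi V$ for a unitary representation $\chi$. The \emph{Dirac-Yang-Mills} (DYM) Lagrangian density $\frac12|F_\omega|^2+\Re\langle\Psi,\dirac_\omega\Psi\rangle$ depends on two fields:
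\begin{itemize}[itemsep=0.1cm]
\item a connection $\omega$ on $P$, whose curvature is $F_\omega$,
\item a section $\Psi$ of $\Sigma M\otimes E$, on which the twisted Dirac operator $\dirac_\omega$ acts.
\end{itemize}
Its critical points, the \emph{DYM pairs}, are the solutions of
\begin{equation}\label{eq-dym}
\dirac_\omega\Psi=0,\qquad
\diff_\omega^*F_\omega=\J[\Psi]:=\sum_{j,\ell}\langle e_j\cdot\Psi,\chi_*(\tau_\ell)\Psi\rangle\,e^j\otimes\tau_\ell,
\end{equation}
where $e_j$ and $\tau_\ell$ are orthonormal frames of $TM$ and $\Ad(P)$. A pair is \emph{coupled} if its current $\J[\Psi]$ is not identically zero. On $M=N\times\Sph^2$ with a rotation invariant metric, a pair is \emph{spherically symmetric} if the rotations lift to a faithful action of $\SU(2)$ by automorphisms of $P$ which, together with their action on spinors, preserves $\omega$ and $\Psi$.

The Riemannian theory of \eqref{eq-dym} goes back to Parker \cite{Parker}. Lindstr\"om \cite{L} showed that on a closed manifold a generic connection is not part of any coupled pair. Coupled pairs on closed manifolds were then found by Lindstr\"om and Sobak \cite{LS}. Their main result, \cite[Theorem 1.1]{LS}, is the first sentence of the following theorem.

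\begin{theorem}\label{thm-main}
Each of $\R\times\Sph^2$ and $\Sph^1\times\Sph^2$ has a family of spherically symmetric metrics that carry globally defined, coupled, spherically symmetric DYM pairs with structure group $\SU(2)$. More precisely, let $n\geq1$ be odd and let $\chi$ be irreducible of dimension $n+1$. Then such a pair exists
\begin{enumerate}
\item on $\R\times\Sph^2$ with the metric $r_0^2e^{2\kappa s}(\diff s^2+g_{\Sph^2})$, for all $r_0>0$ and $|\kappa|<n+1$,
\item on the Riemannian product $\Sph^1(r_1)\times\Sph^2(r_2)$, for all radii $r_1,r_2>0$.
\end{enumerate}
\end{theorem}

The metric in (i) is a cylinder if $\kappa=0$, and otherwise the cone over a sphere of radius $|\kappa|$. So both families contain a continuum of pairwise non-homothetic metrics. We also reprove the second result, \cite[Theorem 1.2]{LS}.

\begin{theorem}\label{thm-lift}
Suppose that $(\omega,\Psi)$ is a coupled DYM pair with structure group $\SU(2)$ on a $3$-manifold $M$, and let $d\geq1$. There are a closed Riemannian spin $d$-manifold $B$ and an integer $k\geq1$ such that $(\omega,\Psi)$ lifts to coupled DYM pairs $(\widetilde\omega,\widetilde\Psi_c)$ on $M\times B$, indexed by $c\in\C^k\setminus\{0\}$.
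\end{theorem}

The proof of Theorem \ref{thm-main} in \cite{LS}, the only one we know of, classifies the invariant bundles, connections and spinors. It then computes \eqref{eq-dym} in spherical coordinates from the coefficients of the spin connection and the matrix elements of $\chi$. The resulting ODE system is put in polar form, and its solutions are tested for periodicity.

We instead take $P$ to be the spin structure of the cylinder $N\times\Sph^2$ and build the fields from parallel tensors, so that no coordinates on the sphere and no matrix elements are needed. The case $n=1$ on the unit cylinder shows the idea. There $\Ad(P)=TM$ and $\Sigma M\otimes E\cong\mathrm{End}(\Sigma M)$, and our solution is
\[
\omega=\text{Levi-Civita connection}+\text{trace-free Ricci tensor},\qquad \Psi=\tfrac{2}{\sqrt{27}}\,\id_{\Sigma M}.
\]
The Dirac equation holds because the added tensor is symmetric and trace-free, and both $\diff_\omega^*F_\omega$ and $\J[\Psi]$ equal $-\frac4{27}\,\id_{TM}$. The general proof, in \S\ref{sec-ansatz}--\S\ref{sec-constant}, uses cross products, one Casimir identity and the conformal covariance of the Dirac operator. Theorem \ref{thm-lift} is proved in \S\ref{sec-lifting}. Section \ref{sec-modulus} is needed for neither theorem. It recovers closed examples whose spheres have non-constant radius.

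Locally, our three-dimensional pairs are gauge equivalent to pairs in \cite[Proposition 4.1]{LS}. What is new is the proof, and the freedom in the radii. In \cite{LS} the $\diff s$-component of the connection is gauged away. On a circle this is a restriction, and only countably many ratios $r_1/r_2$ are obtained there. Keeping that component makes the fields on the cylinder independent of $s$, so they close up on a circle of any length.

Several ingredients come from the physics literature. Charap and Duff \cite{CD} used the spin connection as a gauge field, and Witten \cite{Witten} described spherically symmetric connections by a complex scalar and an abelian potential. For $n=1$ our spinor is the spin-isospin singlet of Jackiw and Rebbi \cite{JR}, which was used for coupled Lorentzian solutions on $\R\times\Sph^3$ in \cite{RTV}. Constant solutions on Minkowski space, where the equations are also algebraic, are classified in \cite{Shirokov}.

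\section{\texorpdfstring{$\SU(2)$}{SU(2)}-ansatz on the spin bundle}\label{sec-ansatz}

\subsection{Base manifold and spin structure}

We use the normalizations of \cite{LS}. The matrices $\tau_j=-\frac i2\sigma_j$, with $\sigma_j$ the Pauli matrices, form an orthonormal basis of $\su(2)$ in which the bracket is the cross product. Clifford multiplication on $\C^2$ is given by $\gamma_j=2\tau_j$. Thus $\gamma_j^2=-1$, and $\gamma_1\gamma_2=-\gamma_2\gamma_1=\gamma_3$ and cyclically.

Let $N=\R$ or $N=\R/L\Z$. Equip $M=N\times\Sph^2$ with $g_0=\diff s^2+g_{\Sph^2}$, and let $\nu=\partial_s$, a parallel vector field. Regard $\Sph^2$ as the unit sphere of $\su(2)$, and identify $T_{(s,x)}M=\R\nu\oplus x^\perp$ with $\su(2)$ by sending $\nu$ to $x$. This gives a spin structure $P=M\times\SU(2)$, in which $(s,x,p)$ lies over the frame $e_j=\Ad_p\tau_j$. The rotations lift to the faithful action $q\cdot(s,x,p)=(s,\Ad_qx,qp)$. Call a spin frame \emph{adapted} if $e_3=\nu$. Adapted frames form a $\U(1)$-subbundle of $P$, preserved by rotations and by parallel transport. All frames below are adapted.

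We use $P$ as the gauge bundle too. Then $\Ad(P)=TM$ with the cross product as bracket, and $\Ad(P)$-valued one-forms are endomorphisms of $TM$. Let $\omega_0$ be the Levi-Civita connection on $P$, and $\nabla$ its covariant derivative. It is rotation invariant. The Riemann tensor of the cylinder is given by $R(e_1,e_2)X=-\nu\times X$ and $R(\nu,\cdot)=0$, so
\begin{equation}\label{eq-F0}
F_{\omega_0}(e_1,e_2)=-\nu,\qquad F_{\omega_0}(\nu,\cdot)=0.
\end{equation}

\subsection{Invariant connections}

Let complex numbers act on $\nu^\perp$ by $iX=\nu\times X$. For $z\in\C$ and $a\in\R$, define an endomorphism of $TM$ by
\[
A(z,a)X=zX\quad(X\perp\nu),\qquad A(z,a)\nu=a\nu.
\]
These tensors are parallel and rotation invariant. At each point, they are exactly the endomorphisms that commute with the rotations about $\nu$.

\begin{lemma}\label{lem-ym}
Let $z:N\to\C$ and $a,u:N\to\R$ be smooth. Put $\omega=\omega_0+A(z,a)$ and $D=\frac{\diff}{\diff s}+ia$. Then
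\[
\diff_\omega^*(uF_\omega)=A\Big(-D(uDz)-u(1-|z|^2)z,\;2u\,\Im(\bar zDz)\Big).
\]
\end{lemma}

\begin{proof}
Write $A=A(z,a)$, so that $\nabla A=\diff s\otimes A(z',a')$. From \eqref{eq-F0} and
\[
F_\omega(X,Y)=F_{\omega_0}(X,Y)+(\nabla_XA)Y-(\nabla_YA)X+AX\times AY
\]
we see that $G=uF_\omega$ is given by
\[
G(e_1,e_2)=b\nu,\qquad G(\nu,X)=yX\quad(X\perp\nu),\qquad\text{where}\quad b=u(|z|^2-1),\quad y=uDz.
\]
In particular $\nabla_XG=0$ for $X\perp\nu$, so the usual formula for the codifferential reads
\[
(\diff_\omega^*G)(Y)=-(\nabla_\nu G)(\nu,Y)-\sum_jAe_j\times G(e_j,Y).
\]
Hence
\begin{align*}
(\diff_\omega^*G)(\nu)&=ze_1\times ye_1+ze_2\times ye_2=2\,\Im(\bar zy)\,\nu,\\
(\diff_\omega^*G)(e_1)&=-y'e_1-a\nu\times ye_1+ze_2\times b\nu=(-Dy+bz)\,e_1.
\end{align*}
Since $e_1$ is an arbitrary unit vector in $\nu^\perp$, this is the claim.
\end{proof}

\subsection{Invariant twisted spinors}

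Let $V_n$ be the irreducible representation of $\SU(2)$ of dimension $n+1$. We use three textbook facts: the Casimir element $\sum_j\tau_j^2$ acts on $V_n$ by $-n(n+2)/4$; we have $\C^2\otimes V_n\cong V_{n+1}\oplus V_{n-1}$; and $\tau_3$ has a non-trivial kernel on $V_m$ when $m$ is even. From now on $n$ is odd, $\chi$ is the representation on $V_n$, and $\lambda=(n+1)/2$.

For an endomorphism $A$ of $TM$ write $A\cdot\Psi=\sum_je_j\cdot\chi_*(Ae_j)\Psi$. Then $\dirac_{\omega_0+A}\Psi=\dirac_{\omega_0}\Psi+A\cdot\Psi$.

\begin{lemma}\label{lem-spinor}
There is a rotation invariant, $\nabla$-parallel section $\Psi_0$ of $\Sigma M\otimes E$ such that, for all real $w,v,a$,
\begin{align}
\label{eq-action}
A(w+iv,a)\cdot\Psi_0&=\big(\lambda w+\tfrac a2\big)\Psi_0-\lambda v\,\nu\cdot\Psi_0,\\
\label{eq-current}
\J[\Psi_0]&=-\tfrac12A(\lambda,1).
\end{align}
\end{lemma}

\begin{proof}
On $\C^2\otimes V_n$, let $\tau_j$ and $\gamma_j$ act on the first factor and $T_j=\chi_*(\tau_j)$ on the second. Choose a unit vector $\psi$ in the summand $V_{n-1}$ with $(\tau_3+T_3)\psi=0$. Since $\psi$ is fixed by $\U(1)$, there is a section $\Psi_0$ which equals $\psi$ in every adapted frame. It is rotation invariant and parallel.

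We have $\gamma_3T_3\psi=-2\tau_3^2\psi=\frac12\psi$. Comparing Casimir elements gives
\[
\sum_j\gamma_jT_j\psi=\sum_j\big((\tau_j+T_j)^2-\tau_j^2-T_j^2\big)\psi
=\frac{-(n^2-1)+3+n(n+2)}4\,\psi=\big(\lambda+\tfrac12\big)\psi.
\]
Thus $(\gamma_1T_1+\gamma_2T_2)\psi=\lambda\psi$. Multiplying by $-\gamma_3$ gives $(\gamma_1T_2-\gamma_2T_1)\psi=-\lambda\gamma_3\psi$. This proves \eqref{eq-action}, because $A=A(w+iv,a)$ acts as
\[
w(\gamma_1T_1+\gamma_2T_2)+v(\gamma_1T_2-\gamma_2T_1)+a\gamma_3T_3.
\]

The matrix $\langle\gamma_j\psi,T_\ell\psi\rangle$ of $\J[\Psi_0]$ is real, as $\gamma_j$ and $T_\ell$ are skew-Hermitian and commute. It is the same in all adapted frames, so $\J[\Psi_0]=A(\zeta,\beta)$ for some $\zeta\in\C$ and $\beta\in\R$. Its inner product with $A$ is
\[
2w\,\Re\zeta+2v\,\Im\zeta+a\beta=-\Re\langle\Psi_0,A\cdot\Psi_0\rangle=-\lambda w-\tfrac a2,
\]
by \eqref{eq-action} and $\Re\langle\psi,\gamma_3\psi\rangle=0$. Comparing coefficients gives \eqref{eq-current}.
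\end{proof}

\section{Dirac-Yang-Mills equations}

Let $u:N\to(0,\infty)$ and $g=u^{-2}g_0$. Keep the gauge bundle fixed, and identify the spinor bundles of $g$ and $g_0$ by the usual isometry, under which $ue_j$ acts as $e_j$ did. Then
\[
\dirac^{g}_\omega(u\Psi)=u^2\,\dirac_\omega\Psi,\qquad
\J^g[u\Psi]=u\,\J[\Psi],\qquad
\diff_\omega^{*_g}F_\omega=u\,\diff_\omega^*(uF_\omega),
\]
where the right-hand sides refer to $g_0$. The first identity is the conformal covariance of the Dirac operator in dimension three \cite[Ch.~II, \S5]{LM}. Twisting does not affect it, since the twisting term is simply multiplied by $u$. The second follows from \eqref{eq-dym}, as the coframe of $g$ is $u^{-1}e^j$. The third holds because $*_g=u\,*_{g_0}$ on two-forms. So $(\omega,u\Psi)$ is a DYM pair for $g$ exactly when
\begin{equation}\label{eq-weighted}
\dirac_\omega\Psi=0,\qquad \diff_\omega^*(uF_\omega)=\J[\Psi].
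\end{equation}

\begin{proposition}\label{prop-reduction}
Let $z=w+iv:N\to\C$ and $f,u:N\to(0,\infty)$ be smooth, and put $D=\frac{\diff}{\diff s}-2i\lambda w$. Suppose that
\begin{equation}\label{eq-reduced}
f'=\lambda vf,\qquad
u\,\Im(\bar zDz)=-\tfrac14f^2,\qquad
D(uDz)+u(1-|z|^2)z=\tfrac\lambda2f^2.
\end{equation}
Then $\big(\omega_0+A(z,-2\lambda w),\,uf\Psi_0\big)$ is a coupled spherically symmetric DYM pair for $u^{-2}g_0$.
\end{proposition}

\begin{proof}
We check \eqref{eq-weighted} for $\Psi=f\Psi_0$. By \eqref{eq-action} with $a=-2\lambda w$, we have $\dirac_\omega\Psi=(f'-\lambda vf)\,\nu\cdot\Psi_0=0$. By Lemma \ref{lem-ym} and \eqref{eq-current}, both $\diff_\omega^*(uF_\omega)$ and $\J[\Psi]$ equal $-\frac12f^2A(\lambda,1)$. This tensor vanishes nowhere, so the pair is coupled. It is rotation invariant by construction.
\end{proof}

\section{Solutions with constant \texorpdfstring{$z$}{z}}\label{sec-constant}

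\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $v=-\kappa/(2\lambda)$. Since $|v|<1$, there is a number $w>0$ such that the constant $z=w+iv$ satisfies
\begin{equation}\label{eq-ellipse}
|z|^2+8\lambda^2w^2=1.
\end{equation}
On $N=\R$ define
\[
u=r_0^{-1}e^{-\kappa s},\qquad f=\sqrt{8\lambda w|z|^2u}.
\]
Then $u'=2\lambda vu$ and $Dz=-2i\lambda wz$, which give the first two equations of \eqref{eq-reduced}. Moreover $Du=-2i\lambda zu$, and \eqref{eq-ellipse} says that $1-|z|^2=4\lambda^2w(z+\bar z)$. As $Dz$ is constant,
\[
D(uDz)+u(1-|z|^2)z=-4\lambda^2wz^2u+4\lambda^2w(z+\bar z)zu=4\lambda^2w|z|^2u=\tfrac\lambda2f^2.
\]
Proposition \ref{prop-reduction} now gives (i).

If $\kappa=0$, then $z$, $u$ and $f$ are all constant, so they solve \eqref{eq-reduced} on $N=\R/L\Z$ for every $L>0$. Taking $r_0=r_2$ and $L=2\pi r_1/r_2$ gives (ii).
\end{proof}

\section{Solutions with constant \texorpdfstring{$|z|$}{|z|}}\label{sec-modulus}

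In \cite[Proposition 4.1(v)]{LS}, fixing $|z|$ leads to closed examples with spheres of non-constant radius, for countably many values of $|z|$. In our gauge the same idea works for a whole interval of values.

\begin{proposition}
For every $0<\rho<(1+8\lambda^2)^{-1/2}$, the equations \eqref{eq-reduced} have a solution on some circle $\R/L\Z$ with $|z|\equiv\rho$ and $u$ non-constant.
\end{proposition}

\begin{proof}
Define even, $2\pi$-periodic functions
\[
\mu(\theta)=\sqrt{\lambda^2\rho^2\cos^2\theta+1-\rho^2}-\lambda\rho\cos\theta,\qquad
h(\theta)=2\lambda\rho\cos\theta-\mu(\theta).
\]
Then $\mu>0$, and $h<0$ because $8\lambda^2\rho^2<1-\rho^2$. So a solution of $\theta'=h(\theta)$ satisfies $\theta(s+L)=\theta(s)-2\pi$ for some $L>0$. Put
\[
z=w+iv=\rho e^{i\theta},\qquad f=\exp\Big(\lambda\int_0^sv\Big),\qquad u=\frac{f^2}{4\rho^2\mu(\theta)}.
\]
These functions are $L$-periodic, since $\int_0^Lv\,\diff s=-\rho\int_{-\pi}^{\pi}h(\theta)^{-1}\sin\theta\,\diff\theta=0$. We have $Dz=-i\mu z$, so the first two equations of \eqref{eq-reduced} hold. Using $(u\mu)'=2\lambda vu\mu$ and $1-\rho^2=\mu(\mu+2\lambda w)$, we obtain the third:
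\[
D(uDz)+u(1-\rho^2)z=u\mu(-2i\lambda v-\mu)z+u\mu(\mu+2\lambda w)z=2\lambda u\mu\rho^2=\tfrac\lambda2f^2.
\]
Finally, $f$ increases while $\theta$ falls from $\pi$ to $0$, and $\mu(0)<\mu(\pi)$. Hence $u$ is not constant.
\end{proof}

\section{Lifting of solutions}\label{sec-lifting}

As in \cite{LS}, we pull the connection back to the product with a flat torus. One map of Clifford modules then lifts the spinor in all dimensions.

\begin{proof}[Proof of Theorem \ref{thm-lift}]
Let $\Delta$ be the complex spinor module of $\R^{3+d}$, with skew-Hermitian generators $\Gamma_1,\dots,\Gamma_{3+d}$. The Hermitian involution $\Gamma_1\Gamma_2\Gamma_3$ commutes with $\Gamma_j$ for $j\leq3$ and anticommutes with $\Gamma_j$ for $j>3$. Its $(-1)$-eigenspace $W$ is therefore non-zero, and
\begin{equation}\label{eq-orthogonal}
\Gamma_jW\perp W\qquad\text{for } j>3.
\end{equation}
On $W$ the operators $\Gamma_1,\Gamma_2,\Gamma_3$ satisfy the same quaternion relations as $\gamma_1,\gamma_2,\gamma_3$. So $W$ is a module over the algebra of complex $2\times2$ matrices, and hence a sum of $k\geq1$ copies of $\C^2$. The linear maps $c:\C^2\to W$ with $c\gamma_j=\Gamma_jc$ for $j\leq3$ thus form a space $\C^k$. By Schur's lemma, $c/|c|$ is an isometric embedding for $c\neq0$, where $|c|$ is the operator norm.

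Let $B=\R^d/\Z^d$ be a flat torus with its trivial spin structure. The spin structure of $M\times B$ and its connection arise from those of $M$ by pulling back and extending the group from $\Spin(3)$ to $\Spin(3+d)$. Since $c/|c|$ is $\Spin(3)$-equivariant, it induces a parallel isometric embedding of the pullback of $\Sigma M$ into $\Sigma(M\times B)$. This embedding commutes with Clifford multiplication by vectors tangent to $M$.

Let $\widetilde\omega$ be the pullback of $\omega$, and let $\Phi_c$ be the image of the pullback of $\Psi$. The covariant derivatives of $\Phi_c$ along $B$ vanish, so $\dirac_{\widetilde\omega}\Phi_c$ is the image of $\dirac_\omega\Psi=0$. The components of $\J[\Phi_c]$ along $M$ are those of $\J[\Psi]$, and the components along $B$ vanish by \eqref{eq-orthogonal}. Hence $\J[\Phi_c]$ is the pullback of $\J[\Psi]=\diff_\omega^*F_\omega\not\equiv0$. On a Riemannian product this pullback equals $\diff_{\widetilde\omega}^*F_{\widetilde\omega}$, so $(\widetilde\omega,\Phi_c)$ is a coupled DYM pair.

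For even $d$ we set $\widetilde\Psi_c=\Phi_c$, which, as in \cite{LS}, depends only on $c/|c|$. For odd $d$ the family in \cite{LS} depends on $|c|$ as well. To obtain this, split $\Phi_c$ by chirality and set $\widetilde\Psi_c=|c|\Phi_c^++|c|^{-1}\Phi_c^-$. Clifford multiplication reverses chirality, so both $\Phi_c^\pm$ are harmonic and the current contains only terms pairing $\Phi_c^+$ with $\Phi_c^-$. Thus $\widetilde\Psi_c$ is harmonic and has the same current as $\Phi_c$.
\end{proof}

\end{document}
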